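\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\RG}{\mathrm R\Gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
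\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Equivalence of Singularities and Jacobian Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete reduced equidimensional singularity of dimension $d$, isolated or not, is determined up to isomorphism by its quotient by the integral closure of $\m J^N$, where $J$ is the Jacobian ideal and $N$ depends only on $d$. One can take $N=d+2$ in equal characteristic zero and $N=4d$ in positive and mixed characteristic, whereas $N=d$ is not enough. This makes theorems of Hironaka and of Cutkosky and Srinivasan effective and uniform. For isolated singularities of any codimension we obtain an explicit determinacy bound, linear in $d$ and in the \L ojasiewicz exponent of $J$. Along the way we prove the sharp inclusion $\overline{J^{d+k}}\subseteq J^k$.
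\end{abstract}

\maketitle

\section{Introduction}

It is an old question how much of a singularity one has to know in order to recognize it. Samuel~\cite{Sa} showed that a perturbation of the equation of a hypersurface by an element of $\m J^2$, where $J$ is the Jacobian ideal, can be undone by a change of coordinates. Tougeron's implicit function theorem~\cite{To} does the same for complete intersections.

Hironaka~\cite{Hi} removed the complete intersection hypothesis. For irreducible curves his result is explicit: the jet of order $3\delta+1$ determines the singularity. H\"ubl and Swanson~\cite{HS} recently lowered this to $2\delta+1$ for unibranch curves; see also~\cite{El} and~\cite{GP}. In higher dimension Hironaka showed that \emph{some} jet determines a reduced equidimensional isolated singularity. Artin~\cite{Ar}, Elkik~\cite{Elk}, Cutkosky and Srinivasan~\cite{CS}, and M\"ohring and van Straten~\cite{MS} proved versions for non-isolated singularities, which use a sufficiently high power of an ideal defining the singular locus. In all of these the power depends on the singularity, through Artin--Rees numbers. Explicit bounds exist when one works modulo powers of a principal ideal (\cite[Section 5.4]{GR}, \cite[Proposition 3.3.1]{Te}), but we know of none in general.

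We show that the power can be chosen to depend on the dimension alone. Let $R$ and $R'$ be complete, reduced, equidimensional and generically smooth of dimension $d$, over a field or flat over a complete discrete valuation ring. Then
$$ R\big/\,\overline{\m J^N}\;\cong\;R'\big/\,\overline{\m' J'^N}\quad\Longrightarrow\quad R\cong R' , $$
with $N=d+2$ if the rings contain $\mathbb Q$ and $N=4d$ in general. The new isomorphism agrees with the given one modulo a lower power (Theorem~\ref{thm:main}). No assumption is made on the depth, the embedding dimension or the singular locus. The statement fails for $N=d$, so in characteristic zero the exponent is within one of the best possible. As consequences we get an explicit form of Hironaka's theorem in every dimension (Corollary~\ref{cor:isolated}) and a finiteness theorem over finite residue fields (Corollary~\ref{cor:finite}).

Section~\ref{sect:facts} contains the preparations. In Section~\ref{sect:BS} we prove a Brian\c con--Skoda theorem for the Jacobian ideal and for certain modules, which takes the place of the Artin--Rees lemma. It drives a Newton iteration in Section~\ref{sect:determinacy}, and the main theorem follows in Section~\ref{sect:Hironaka}.

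Several ideas come from earlier work. Using Jacobians of Noether normalizations as uniform multipliers is due to Lipman and Sathaye~\cite{LS}; see also~\cite{HH}. Pulling Koszul complexes back to a blowup, with a derived splitting in place of a vanishing theorem, is the method of Ma, McDonald, R.G. and Schwede~\cite{MMRS}. Our argument in characteristic zero adapts the proof of Skoda's theorem in~\cite[Section 9.6]{La} to ideals modeled on the Mather--Jacobian multiplier ideals of~\cite{EIM}.

\section{Definitions and basic facts}\label{sect:facts}

Let $\Lambda$ be a field or a complete discrete valuation ring, and let $\varpi$ generate its maximal ideal. All ring maps are $\Lambda$-algebra maps. We write $P=\Lambda[[X_1,\dots,X_n]]$, with maximal ideal $\n$. For a column $f\in P^m$, $Df$ is the $m\times n$ Jacobian matrix, and $I_c(\cdot)$ denotes the ideal of $c\times c$ minors.

\begin{definition}
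Let $R=P/I$ be flat over $\Lambda$, reduced, and equidimensional of dimension $d\ge1$. Let $c=\operatorname{ht}I$, and let the entries of $f$ generate $I$. The \textbf{Jacobian ideal} of $R$ is $J=I_c(Df)R$. We call $R$ a \textbf{singularity} if $J$ is a proper ideal that contains a non-zerodivisor.
\end{definition}

The ideal $J$ is a Fitting ideal of the module of continuous differentials, so it does not depend on the presentation. It automatically contains a non-zerodivisor if $\Lambda$ is a perfect field or has characteristic zero. Since $R$ is reduced, $I$ is generically generated by $c$ elements, so $I_{c+1}(Df)R=0$.

Until the end of Section~\ref{sect:BS}, $R$ is a singularity with maximal ideal $\m$ and total ring of fractions $K$.

A \textbf{valuation ring of $R$} is a discrete valuation ring $V\supseteq R/\fp$ with fraction field $R_\fp$, for a minimal prime $\fp$. For a finitely generated torsion-free module $M$, let $\widetilde M$ be the set of elements of $M\otimes K$ whose image in $M_\fp$ lies in $MV$ for all such $V$. The integral closure of an ideal $\fa$ satisfies $\overline{\fa}\subseteq\widetilde{\fa}$.

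A \textbf{model} is a proper birational morphism $Y\to\Spec R$ such that $Y$ is normal and both $\m\cO_Y$ and $\cL=J\cO_Y$ are invertible. Its fibers have dimension less than $d$, so coherent sheaves on $Y$ have no cohomology in degrees $\geq d$. Products such as $M\cO_Y$ are formed inside the constant sheaf $M\otimes K$. By normality, if a locally free subsheaf $\mathcal M$ of $M\otimes K$ contains $M\cO_Y$, then
\begin{equation}\label{eq:normal}
\widetilde M\subseteq\Gamma(Y,\mathcal M).
\end{equation}

Besides Grothendieck duality~\cite{Li}, resolution of singularities in characteristic zero~\cite{Hi64} and flattening by blowups~\cite{RG}, we use three known results.

\begin{itemize}
\item[(A)] (Tate; see~\cite[Section 2]{dSRS}.) Let $A$ be a complete noetherian local ring and let $S=A[[Z_1,\dots,Z_c]]/(g_1,\dots,g_c)$ be finite and free over $A$. Then $\Hom_A(S,A)$ is a free $S$-module with a generator $\eta$ such that $\operatorname{Tr}_{S/A}=\det(\partial g_i/\partial Z_j)\,\eta$.
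\item[(B)] (\cite[Section 4]{LT}; more generally~\cite{Bh}.) If $A$ is a complete regular local ring and $W\to\Spec A$ is proper and birational with $W$ normal, then $A\to\RG(W,\cO_W)$ has a left inverse in $D(A)$.
\item[(C)] (\cite[Theorem B]{Mu}.) If $\mathbb Q\subseteq R$, $Y$ is a regular model, and $\mathcal N$ is a globally generated invertible sheaf, then $H^i(Y,\omega_Y\otimes\mathcal N)=0$ for $i>0$.
\end{itemize}

\begin{lemma}\label{lem:special}
The ideal $J$ is generated by the images of elements $\Delta_1,\dots,\Delta_r\in P$, each of the form $\Delta=\det(\partial g_i/\partial Z_j)_{i,j\le c}$, where $P=\Lambda[[Z_1,\dots,Z_n]]$, $g_1,\dots,g_c\in I$, and $S=P/(g)$ is finite and free over $A=\Lambda[[Z_{c+1},\dots,Z_n]]$.
\end{lemma}

\begin{proof}
Consider a minor of $Df$, say the one of $f_1,\dots,f_c$ and $X_1,\dots,X_c$, and let $t\geq2$. By flatness, $I$ has height $c$ in $P/\varpi P$. By prime avoidance we can choose successively $g_i\in f_i+\n^tI$ for $i\le c$ and $Z_j\in X_j+\n^t$ for $j>c$ which together form a system of parameters of $P/\varpi P$. Put $Z_j=X_j$ for $j\le c$. Then $S$ is Cohen--Macaulay and finite over $A$, of the same dimension, hence free.

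The element $\Delta$ maps into $J$ and is congruent to the given minor modulo $\n^{t-1}$. For large $t$ we have $J\cap\m^{t-1}\subseteq\m J$, and Nakayama's lemma finishes the proof.
\end{proof}

We fix $\Delta_1,\dots,\Delta_r$. The size of $t$ will play no further role.

\begin{lemma}\label{lem:trace}
Let $\Delta,g,S,A$ be as in Lemma~\ref{lem:special}, let $L$ be the fraction field of $A$, and let $\eta$ be as in {\rm(A)}.
\begin{itemize}
\item[i)] There is a sum $\tau\colon K\to L$ of the trace maps of some of the field factors of $K$ with the following property. The composite $S\to R\xrightarrow{\tau}A$ equals $\sigma\eta$, where $\sigma\in S$ satisfies $\sigma I=0$ and has the same image in $R$ as $\Delta$.
\item[ii)] There is $w\in IP^n$ with $\Delta^2f-\Delta\,Df\,w\in I^2P^m$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The ring $S\otimes_AL$ is a product of artinian local rings, and $K=R\otimes_AL$ is a quotient of it. By (A), a local factor in which $\Delta$ is a unit has a nondegenerate trace form, so it is a field. Let $e$ be the idempotent belonging to those factors of this kind that survive in $K$, and let $\tau$ be the sum of their traces. Then $eI=0$. In the other fields of $K$ the element $\Delta$ vanishes, so $e\Delta$ and $\Delta$ have the same image in $K$.

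As $A$ is normal, $\tau(R)\subseteq A$, so the composite is $\sigma\eta$ for some $\sigma\in S$. Over $L$ it equals $e\operatorname{Tr}_{S/A}=e\Delta\eta$. Hence $\sigma=e\Delta$.

ii) By i), $\Delta I\subseteq(g)+I^2$. Write $\Delta f\equiv Hg$ modulo $I^2$ for an $m\times c$ matrix $H$. Differentiating gives $\Delta\,Df\equiv H\,Dg$ modulo $I$. By the chain rule and Cramer's rule there is an $n\times c$ matrix $G$ with $Dg\,G=\Delta\cdot1_c$. For $w=Gg$ we get $\Delta\,Df\,w\equiv H\,Dg\,Gg=\Delta Hg\equiv\Delta^2f$ modulo $I^2$.
\end{proof}

\begin{definition}
A torsion-free module $M$ is \textbf{$J$-split} if there is a surjection $q\colon R^t\to M$ such that for each $x\in J$ there is an endomorphism $\Pi$ of $R^t$ with entries in $J$, with $q\Pi=0$ and with $\Pi=x$ on $\ker q$.
\end{definition}

It suffices to check this on generators $x$ of $J$. Note that $x-\Pi$ induces a map $M\to R^t$, so multiplication by $x$ on $M$ factors through a free module.

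\begin{lemma}\label{lem:split}
\begin{itemize}
\item[i)] The ideal $J$ is $J$-split.
\item[ii)] Let $\Theta$ be a matrix over $R$, of any size, such that $I_{h}(\Theta)=J$ and $I_{h+1}(\Theta)=0$ for some $h$. Then $M_\Theta=\im\Theta$ and $C_\Theta=(\operatorname{coker}\Theta)/\mathrm{torsion}$ are $J$-split.
\item[iii)] If $M$ is $J$-split and $Y$ is a model, then $M\cO_Y$ is locally free, and there is a $J$-split module $M'$ with an exact sequence
$$0\to\cL^{-1}M'\cO_Y\to\cO_Y^t\xrightarrow{\ q\ }M\cO_Y\to0 .$$
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $x_1,\dots,x_r$ generate $J$. Take $q=(x_1,\dots,x_r)$ and $\Pi_i=x_i-e_iq$, where $e_i$ is the $i$th standard column.

ii) Let $x$ be an $h\times h$ minor, and let $\Xi$ be the adjugate of the corresponding submatrix, padded with zeros. The nonzero entries of $\Xi\Theta$ and $\Theta\Xi$ are, up to sign, $h\times h$ minors. Those of $x\Theta-\Theta\Xi\Theta$ are $(h+1)\times(h+1)$ minors, so
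\begin{equation}\label{eq:cramer}
\Theta\Xi\Theta=x\Theta .
\end{equation}
Take $\Pi=x-\Xi\Theta$ for $M_\Theta$ and $\Pi=\Theta\Xi$ for $C_\Theta$.

iii) Let $\Pi_i$ belong to $x_i$, and let $\mathcal K$ be the kernel of $q$ on $Y$. On the open set where $x_i$ generates $\cL$, the matrix $\Pi_i/x_i$ is a projection of $\cO_Y^t$ onto $\mathcal K$. So $M\cO_Y$ is locally free. Moreover $M'=\sum_i\im\Pi_i$ satisfies $M'\cO_Y=\cL\mathcal K$.

Present $M'$ by $q'=(\Pi_1,\dots,\Pi_r)\colon R^{tr}\to M'$, and let $\iota_i\colon R^t\to R^{tr}$ be the $i$th inclusion. The matrix $\Pi_i'=x_i-\iota_iq'$ has entries in $J$ and equals $x_i$ on $\ker q'$. Finally $q'\Pi_i'=x_iq'-\Pi_iq'=0$, because $\im q'\subseteq\ker q$.
\end{proof}

\section{Brian\c con--Skoda bounds for the Jacobian ideal}\label{sect:BS}

Let $Y$ be a model and $\rho\colon Y\to\Spec P$ the induced proper map. We work with $\rho^!$, the right adjoint of $\RG(Y,-)$ with values in $D(P)$. It is important to work over $P$, since the morphism $\beta$ below is only constructed in $D(P)$.

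Let $\mathcal D=\RHom_P(R,P)[c]$. This is a dualizing complex of $R$ whose lowest cohomology is in degree zero. Likewise $\rho^!P[c]$ is a dualizing complex on $Y$ whose lowest cohomology is the torsion-free sheaf $\omega_Y$, in degree zero. From $\rho^!\mathcal D=\mathrm R\mathcal Hom(\mathrm L\rho^*R,\rho^!P[c])$ we get
\begin{equation}\label{eq:omega}
\cH^i(\rho^!\mathcal D)=0\quad\text{for } i<0,\qquad \cH^0(\rho^!\mathcal D)=\omega_Y .
\end{equation}

Let $F$ be $\mathcal D$ or a finitely generated $R$-module. At a minimal prime $\fp$ of $I$, $F_\fp$ is a vector space over $R_\fp$ placed in degree zero. The stalk of $\rho^!F$ at the generic point of $Y$ over $\fp$ is $\RHom_{P_\fp}(R_\fp,F_\fp)$, whose $H^0$ is $F_\fp$. Passing to generic stalks therefore gives a map
$$\gamma_F\colon\cH^0(\rho^!F)\longrightarrow H^0(F)\otimes K .$$
It is natural for morphisms in $D(P)$, it is compatible with the counit $H^0(Y,\rho^!F)\to H^0(F)$, and its kernel is the torsion subsheaf. We fix an isomorphism $H^0(\mathcal D)\otimes K\cong K$ and use $\gamma_{\mathcal D}$ to view $\omega_Y$ as a subsheaf of $K$.

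\begin{lemma}\label{lem:factor}
For each $\Delta=\Delta_i$ there is a morphism $\beta\colon\mathcal D\to R$ in $D(P)$ such that for every model $Y$, multiplication by $\Delta$ on $R$ factors in $D(P)$ as
$$R\longrightarrow\RG(Y,\cO_Y)\longrightarrow\mathcal D\xrightarrow{\ \beta\ }R .$$
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:trace}. By uniqueness of dualizing complexes we may identify $\mathcal D$ with $\RHom_A(R,A)$. Let $\beta$ be the composite
$$\RHom_A(R,A)\to\RHom_A(S,A)=S\eta\cong S\to R .$$
It sends $\tau\in\Hom_A(R,A)$ to the image of $\sigma$, which is $\Delta$.

The map $Y\to\Spec A$ is proper with generic fiber $\Spec K$. By flattening and normalization we find a proper birational map $W\to\Spec A$, with $W$ normal, such that the strict transform $Y'$ of $Y$ is finite and flat over $W$. As $W$ is normal, $\tau$ maps $\cO_{Y'}$ to $\cO_W$. Using (B) for the last arrow, we obtain a morphism
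$$\RG(Y,\cO_Y)\to\RG(Y',\cO_{Y'})\xrightarrow{\ \tau\ }\RG(W,\cO_W)\to A$$
in $D(A)$ that restricts to $\tau$ on $R$. Its adjoint $\RG(Y,\cO_Y)\to\RHom_A(R,A)$ sends $1$ to $\tau$. So the composite in the statement sends $1$ to $\Delta$.
\end{proof}

Generically, the morphism $\beta_i$ attached to $\Delta_i$ is multiplication by an element $\nu_i\in K$. Set
$$\mathfrak f=\sum_iR\nu_i\subseteq K,\qquad\mathcal F=\mathfrak f\,\omega_Y .$$
The fractional ideal $\mathfrak f$ does not depend on $Y$.

\begin{lemma}\label{lem:shriek}
\begin{itemize}
\item[i)] $\cL\subseteq\mathcal F$, and $\mathcal FM\subseteq\im\gamma_M$ for each finitely generated torsion-free module $M$.
\item[ii)] The sheaves $\ker\gamma_R$ and $\cH^i(\rho^!R)$, $i<0$, are killed by $J$.
\item[iii)] If $M$ is $J$-split, then $\ker\gamma_M$ and $\cH^i(\rho^!M)$, $i<0$, are killed by $J^2$.
\end{itemize}
\end{lemma}

\begin{proof}
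i) The middle arrow in Lemma~\ref{lem:factor} is adjoint to a morphism $\cO_Y\to\rho^!\mathcal D$. By~\eqref{eq:omega} this is a section $s_i$ of $\omega_Y$, and $\nu_is_i=\Delta_i$. Hence $\cL\subseteq\mathcal F$. Naturality of $\gamma$ for the $\beta_i$ gives $\mathcal F\subseteq\im\gamma_R$. Naturality for the maps $R\to M$ then gives the second claim.

ii) Multiplication by $\Delta_i$ on $\rho^!R$ factors through $\rho^!\mathcal D$. By~\eqref{eq:omega}, this complex has no cohomology in negative degrees and no torsion in degree zero.

iii) Multiplication by any $x\in J$ on $M$ factors through a free module, to which ii) applies.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\mathcal G$ be a bounded complex with coherent cohomology on $Y$, and let $\gamma\colon\cH^0(\mathcal G)\to\mathcal E$ be a surjection onto a torsion-free sheaf. Let $\mathcal I$ be an invertible ideal sheaf that kills $\ker\gamma$ and all $\cH^i(\mathcal G)$ with $i<0$. Then every global section of $\mathcal I^{d-1}\mathcal E$ lies in the image of $H^0(Y,\mathcal G)\to\Gamma(Y,\mathcal E)$.
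\end{lemma}

\begin{proof}
Form a triangle $\mathcal K\to\mathcal G_{\le0}\to\mathcal E$, where $\mathcal G_{\le 0}$ is the canonical truncation. The cohomology sheaves of $\mathcal K$ lie in degrees $\le0$ and are killed by $\mathcal I$. The obstruction to lifting a section of $\mathcal I^{d-1}\mathcal E\cong\mathcal I^{d-1}\otimes\mathcal E$ lies in the image of
$$H^1(Y,\mathcal I^{d-1}\otimes\mathcal K)\to H^1(Y,\mathcal K).$$
The hypercohomology spectral sequence filters $H^1(Y,\mathcal I^j\otimes\mathcal K)$ by subquotients of $H^p(Y,\mathcal I^j\otimes\cH^{1-p}(\mathcal K))$ with $1\le p\le d-1$. The inclusion $\mathcal I^{j+1}\subseteq\mathcal I^j$ induces zero on these groups, so it raises the filtration by one step. A composite of $d-1$ such inclusions therefore induces zero.
\end{proof}

For an ideal of the form $\fe=\m^aJ^b$ with $a,b\ge0$, set
$$\mathcal A_\fe=\fe J^{d-1}\mathcal F,\qquad\fs(\fe)=\Gamma(Y,\mathcal A_\fe).$$

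\begin{theorem}\label{thm:BS}
Let $R$ be a singularity of dimension $d$, and let $\fe=\m^aJ^b$.
\begin{itemize}
\item[i)] $\widetilde{\fe J^d}\subseteq\fs(\fe)\subseteq\fe$. In particular, $\overline{J^{d+k}}\subseteq J^k$ for all $k\geq 0$.
\item[ii)] $\widetilde{\fe J^{2d-1}M}\subseteq\fe M$ for every $J$-split module $M$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathfrak b$ be $\m$ or $J$. Take the Koszul complex over $P$ on lifts of generators of $\mathfrak b$, delete its term of degree zero, and shift it so that it ends in degree zero. This is a bounded free complex $T_{\mathfrak b}$ with an augmentation $T_{\mathfrak b}\to P$.

Locally on $Y$ one of the generators, say $z$, divides the others. After a change of basis the pulled back Koszul complex is the one on $(z,0,\dots,0)$. Hence locally $\rho^*T_{\mathfrak b}\cong\cO_Y\oplus Q_{\mathfrak b}$, with augmentation $(z,0)$, where $Q_{\mathfrak b}$ is a sum of shifts of the Koszul complex on $z$. Since $J\subseteq\mathfrak b$, a local generator $x$ of $\cL$ is a multiple of $z$, so it is null-homotopic on $Q_{\mathfrak b}$.

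Put $T=T_\m^{\otimes a}\otimes T_J^{\otimes b}$. Locally we again have $\rho^*T\cong\cO_Y\oplus Q$ with $x$ null-homotopic on $Q$. The augmentation is $(u,0)$, where $u$ generates $\fe\cO_Y$.

Let $M=R$ and $\mathcal I=\cL$, or let $M$ be $J$-split and $\mathcal I=\cL^2$. Consider
$$\mathcal G=\rho^!(M\otimes_PT)=\rho^!M\otimes\rho^*T,$$
and let $\gamma\colon\cH^0(\mathcal G)\to M\otimes K$ be the augmentation followed by $\gamma_M$. Locally $\mathcal G\cong\rho^!M\oplus(\rho^!M\otimes Q)$ and $\gamma=(u\gamma_M,0)$. By Lemma~\ref{lem:shriek}, $\mathcal I$ kills $\ker\gamma$ and the negative cohomology of $\mathcal G$, and $\im\gamma\supseteq\fe\mathcal FM$.

By Lemma~\ref{lem:glue}, every global section $s$ of $\mathcal I^{d-1}\fe\mathcal FM$ comes from a class in $H^0(Y,\mathcal G)$. Apply to this class the counit and the augmentation:
$$H^0(Y,\mathcal G)\to H^0(M\otimes_PT)\to M .$$
The result lies in $\fe M$, because the second map has image $\fe M$. It equals $s$, because this is so at the generic points. Thus
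$$\Gamma(Y,\mathcal I^{d-1}\fe\mathcal FM)\subseteq\fe M .$$
Both assertions now follow from $\cL\subseteq\mathcal F$, Lemma~\ref{lem:split}~iii) and~\eqref{eq:normal}.
\end{proof}

In characteristic zero the loss in ii) disappears if $\fe$ is replaced by $\fs(\fe)$.

\begin{proposition}\label{prop:char0}
Assume $\mathbb Q\subseteq R$. Choose the model $Y$ regular and such that $\mathfrak f\cO_Y$ is invertible. Then for $\fe=\m^aJ^b$ and every $J$-split module $M$,
$$\Gamma(Y,\mathcal A_\fe M)=\fs(\fe)M .$$
In particular, $\fs(\fe J)=J\,\fs(\fe)$.
\end{proposition}

\begin{proof}
For $0\le i\le d-1$, the sheaf $\mathcal A_\fe\cL^{-i}$ is the tensor product of $\omega_Y$ with the globally generated invertible sheaf $\fe J^{d-1-i}\mathfrak f\cO_Y$. By (C) it has no higher cohomology.

We claim that $H^i(Y,\mathcal A_\fe\cL^{-i}M)=0$ for all $i\geq1$ and all $J$-split $M$. This is clear for $i\ge d$. For smaller $i$ it follows by descending induction from the exact sequence
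$$H^i(Y,\mathcal A_\fe\cL^{-i})^t\to H^i(Y,\mathcal A_\fe\cL^{-i}M)\to H^{i+1}(Y,\mathcal A_\fe\cL^{-i-1}M')$$
given by Lemma~\ref{lem:split}~iii). The same sequence with $i=0$ shows that $\fs(\fe)^t\to\Gamma(Y,\mathcal A_\fe M)$ is onto. For the last assertion take $M=J$.
\end{proof}

\section{Lifting approximate solutions}\label{sect:determinacy}

From here on we use the constants
$$(\kappa,b_0)=\begin{cases}(d+1,\,1)&\text{if }\mathbb Q\subseteq\Lambda,\\(2d,\,2d)&\text{otherwise,}\end{cases}\qquad N=\kappa+b_0 .$$
So $N=d+2$ in the first case and $N=4d$ in the second.

In this section $P/I$ is a singularity, with $f$, $c$ and the $\Delta_i$ as in Section~\ref{sect:facts}. Furthermore, $B$ is a singularity of dimension $d$, and $\m$ and $J$ now denote the maximal ideal and the Jacobian ideal of $B$. We assume that we are given an $m\times n$ matrix $\Theta$ over $B$ with
$$I_c(\Theta)=J,\qquad I_{c+1}(\Theta)=0 .$$
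We write $M=M_\Theta$ and $C=C_\Theta$, and we fix $\fc=\m^aJ^b$ with $a\geq1$ and $b\geq b_0$.

\begin{lemma}\label{lem:step}
Let $\fu,\fv\subseteq\fc$ and $\fw\subseteq J\fu$ be ideals of $B$ with
$$\widetilde{\fu M}\subseteq\fv M,\qquad\widetilde{\fc\fu C}\subseteq\fw C .$$
Let $y\in\m B^n$ satisfy $Df(y)\equiv\Theta$ modulo $\fc$ and $f(y)\in\overline{J\fu}\,B^m$. Then there is $v\in\fv B^n$ with $f(y+v)\in(\fw+\fc\fv)B^m$.
\end{lemma}

\begin{proof}
Put $\epsilon=f(y)$. We first show that for each valuation ring $V$ of $B$,
\begin{equation}\label{eq:local}
\epsilon\in\fu MV+\fc\fu V^m .
\end{equation}
If $JV=V$, then $\fc V=V$ and this is clear. Assume $JV\ne V$. As $\fc\subseteq\m J$, Nakayama's lemma gives $I_c(Df(y))=J$. The $\Delta_i$ generate $I_c(Df)$ modulo $I$, and $\epsilon\in J^2V^m$. Hence $\Delta(y)$ generates $JV$ for some $\Delta=\Delta_i$. Evaluate Lemma~\ref{lem:trace}~ii) at $y$ and divide by $\Delta(y)^2$. Since $I$ maps into $J\fu V$, we obtain
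$$\epsilon\in\fu\,Df(y)V^n+\fu^2V^m .$$
This implies~\eqref{eq:local}, because $Df(y)\equiv\Theta$ modulo $\fc$ and $\fu\subseteq\fc$.

By~\eqref{eq:local}, the class of $\epsilon$ in $C$ lies in $\widetilde{\fc\fu C}\subseteq\fw C$. So we can write $\epsilon=\epsilon_1+\epsilon_2$, where $\epsilon_2\in\fw B^m$ and $\epsilon_1$ lies generically in the image of $\Theta$.

For each $V$ we have $\epsilon_1\in J\fu V^m$. Choose a $c\times c$ minor $x$ of $\Theta$ that generates $JV$. By~\eqref{eq:cramer}, $\epsilon_1=\Theta\Xi(\epsilon_1/x)\in\fu MV$. Thus $\epsilon_1\in\widetilde{\fu M}\subseteq\fv M$, say $\epsilon_1=-\Theta v$ with $v\in\fv B^n$. By Taylor's formula,
$$f(y+v)\equiv\epsilon_2+(Df(y)-\Theta)v\pmod{\fv^2},$$
and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lift}
In the above situation, let $y\in\m B^n$ satisfy $Df(y)\equiv\Theta$ modulo $\fc$ and $f(y)\in\overline{\fc J^\kappa}\,B^m$. Then there is $y^*\equiv y$ modulo $\fc$ with $f(y^*)=0$.
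\end{theorem}

\begin{proof}
We define ideals $\fu_i,\fv_i,\fw_i$ for $i\ge0$ that satisfy the hypotheses of Lemma~\ref{lem:step}, together with
\begin{equation}\label{eq:seq}
\overline{\fc J^\kappa}\subseteq\overline{J\fu_0},\qquad\fv_i\subseteq\m^i\fc,\qquad\fc\fv_i\subseteq\fw_i\subseteq J\fu_{i+1}\subseteq J\fu_i .
\end{equation}

If $\Lambda$ does not contain $\mathbb Q$, take
$$\fu_i=\m^i\fc J^{2d-1},\qquad\fv_i=\m^i\fc,\qquad\fw_i=\m^i\fc^2 .$$
The hypotheses on $M$ and $C$ hold by Lemma~\ref{lem:split}~ii) and Theorem~\ref{thm:BS}~ii). The inclusions~\eqref{eq:seq} hold because $\fc\subseteq\m J^{2d}$.

If $\mathbb Q\subseteq\Lambda$, choose a model of $B$ as in Proposition~\ref{prop:char0} and take
$$\fu_i=\fv_i=\fs(\m^i\fc),\qquad\fw_i=\fs(\m^i\fc^2).$$
By~\eqref{eq:normal} and Proposition~\ref{prop:char0},
$$\widetilde{\fu_iM}\subseteq\Gamma(Y,\mathcal A_{\m^i\fc}M)=\fv_iM,\qquad\widetilde{\fc\fu_iC}\subseteq\Gamma(Y,\mathcal A_{\m^i\fc^2}C)=\fw_iC .$$
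Theorem~\ref{thm:BS}~i) gives $\fv_i\subseteq\m^i\fc$ and $\overline{\fc J^{d+1}}\subseteq\fs(\fc J)=J\fu_0$. Finally, as $\fc\subseteq\m J$, we have $\fc\fv_i\subseteq\fw_i\subseteq\fs(\m^{i+1}\fc J)=J\fu_{i+1}$.

Now start with $y_0=y$. Lemma~\ref{lem:step} yields successively $y_{i+1}\equiv y_i$ modulo $\m^i\fc$ with $f(y_{i+1})\in J\fu_{i+1}B^m$. The congruence $Df(y_i)\equiv\Theta$ modulo $\fc$ persists, since $y_i\equiv y$ modulo $\fc$. The sequence converges, and its limit $y^*$ has the required properties.
\end{proof}

\section{Hironaka's theorem in arbitrary dimension}\label{sect:Hironaka}

\begin{theorem}[Uniform equivalence of singularities]\label{thm:main}
Let $(R,\m)$ and $(R',\m')$ be singularities of dimension $d$ with Jacobian ideals $J$ and $J'$. Let $a\ge1$ and $b\ge b_0$, and let
$$\fa\subseteq\overline{\m^aJ^{b+\kappa}},\qquad\fa'\subseteq\overline{\m'^aJ'^{\,b+\kappa}}$$
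be ideals. For every isomorphism $\varphi\colon R/\fa\to R'/\fa'$ there is an isomorphism $\psi\colon R\to R'$ such that $\psi$ and $\varphi$ induce the same isomorphism
$$R/\m^aJ^b\longrightarrow R'/\m'^aJ'^b .$$
In particular, $R/\overline{\m J^N}\cong R'/\overline{\m'J'^N}$ implies $R\cong R'$, where $N=d+2$ if $\mathbb Q\subseteq\Lambda$ and $N=4d$ otherwise.
\end{theorem}

\begin{proof}
Put $\fc'=\m'^aJ'^b$. As $\kappa\ge d+1$, Theorem~\ref{thm:BS}~i) gives $\fa'\subseteq\fc'J'$, and likewise for $R$.

Choose presentations $R=P/I$ and $R'=P/I'$ with the same $P$ such that $\varphi$ is induced by the identity of $P$. To do so, send some variables to generators of $\m$ and to lifts of their images under $\varphi$. Send further variables to $0\in R$ and to generators of $\fa'$. Then $\fa$ and $\fa'$ have the same preimage $\mathfrak A$ in $P$, and $I$ and $I'$ have the same height $c$. Let $\mathfrak J$ and $\mathfrak J'$ be the preimages of $J$ and $J'$. Let the entries of $f$ generate $I$, and let $y\in\m'R'^n$ be the image of $(X_1,\dots,X_n)$.

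Since $I\subseteq\mathfrak A\subseteq I'+\n^a\mathfrak J'^{\,b+1}$, we can write $f=f'+h$, where $f'$ has entries in $I'$ and $h$ has entries in $\n^a\mathfrak J'^{\,b+1}$. By the Leibniz rule and $\mathfrak J'\subseteq\n$, the entries of $Dh$ lie in $\n^a\mathfrak J'^{\,b}$. Hence $\Theta=Df'(y)$ satisfies
$$Df(y)\equiv\Theta\pmod{\fc'},\qquad I_c(\Theta)\subseteq J',\qquad I_{c+1}(\Theta)=0 .$$
It follows that $\mathfrak J=I_c(Df)+I\subseteq\mathfrak J'$, and by symmetry $\mathfrak J=\mathfrak J'$. Therefore
$$J'=I_c(Df(y))+IR'\subseteq I_c(\Theta)+\fc',$$
so $I_c(\Theta)=J'$ by Nakayama's lemma.

The entries of $f(y)$ lie in $\fa'\subseteq\overline{\fc'J'^\kappa}$. Theorem~\ref{thm:lift}, applied with $B=R'$, gives $y^*\equiv y$ modulo $\fc'$ with $f(y^*)=0$. So $X\mapsto y^*$ defines a homomorphism $\psi\colon R\to R'$ that agrees with $\varphi$ modulo $\fc'$. As $\fc'\subseteq\m'^2$, it is surjective.

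By symmetry there is also a surjection $R'\to R$. A surjective endomorphism of a noetherian ring is injective, so $\psi$ is an isomorphism. It carries $\m^aJ^b$ onto $\fc'$, since these ideals are intrinsic.
\end{proof}

For isolated singularities, all numerical hypotheses can be put on one of the two rings, as in~\cite[Theorem B]{Hi} and~\cite{HS}.

\begin{corollary}\label{cor:isolated}
Let $R$ be a singularity of dimension $d$, and let $h$ be an integer with $\m^h\subseteq J^N$. If $\m^\ell\subseteq\overline J$, one can take
$$h=(2d+2)\,\ell\ \text{ if }\mathbb Q\subseteq\Lambda,\qquad h=5d\,\ell\ \text{ otherwise.}$$
Let $R'$ be any flat, reduced and equidimensional quotient of dimension $d$ of a power series ring over $\Lambda$. Assume that for some $j\ge h+1$ there is an isomorphism $\varphi\colon R/\m^{j+1}\to R'/\m'^{\,j+1}$. Then there is an isomorphism $\psi\colon R\to R'$ that agrees with $\varphi$ modulo $\m^{j+1-h}$.
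\end{corollary}

\begin{proof}
If $\m^\ell\subseteq\overline J$, then $\m^{(N+d)\ell}\subseteq\overline{J^{N+d}}\subseteq J^N$ by Theorem~\ref{thm:BS}. This gives the stated values of $h$.

Choose presentations as in the last proof, so that $I+\n^{j+1}=I'+\n^{j+1}$. Differentiating shows that $\mathfrak J+\n^j=\mathfrak J'+\n^j$. Hence $J'$ is proper and $\m'^h\subseteq J'^N+\m'^j$. By Nakayama's lemma, $\m'^h\subseteq J'^N$. In particular $J'$ is $\m'$-primary, so $R'$ is a singularity.

With $a=j+1-h$ we have $\m^{j+1}\subseteq\m^aJ^N$ and $\m'^{\,j+1}\subseteq\m'^aJ'^N$. Apply Theorem~\ref{thm:main} with $b=b_0$.
\end{proof}

The next statement relies on the uniformity of the bound. It is an analogue, in every dimension, of the finiteness of the set of extensions of a local field with bounded degree and discriminant.

\begin{corollary}\label{cor:finite}
Assume that the residue field of $\Lambda$ is finite. For given $d$ and $\lambda$, there are only finitely many isomorphism classes of singularities $R$ of dimension $d$ with $\operatorname{length}(R/J)\le\lambda$.
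\end{corollary}

\begin{proof}
Present $R$ with $n$ minimal. Then $I\subseteq\n^2+\varpi P$, so the entries of $Df$ lie in $\n$. If $c\geq2$, then $J\subseteq\m^2$ and hence $n\le\lambda$. If $c=1$, then $n\le d+1$. As $\m^\lambda\subseteq J$, Corollary~\ref{cor:isolated} shows that $R$ is determined by $R/\m^{N\lambda+2}$. This is a quotient of a fixed finite ring.
\end{proof}

\begin{example}\label{ex:sharp}
The exponent $N$ in Theorem~\ref{thm:main} cannot be replaced by $d$, even if $\m$ is replaced by a fixed power $\m^a$, $a\geq1$. Let $\Lambda$ be a field of characteristic zero and $P=\Lambda[[X_0,\dots,X_d]]$. For $e\ge a+d+3$ put
$$f=X_0^e+\dots+X_d^e,\qquad w=(X_0\cdots X_d)^{e-2},\qquad t=\deg w=(d+1)(e-2)>e .$$
The singularities $R=P/(f)$ and $R'=P/(f+w)$ have the same quotient by the $t$th power of the maximal ideal. In both cases the initial forms of the partial derivatives are the $eX_i^{e-1}$. Hence $\m^{e-1}\subseteq\overline J$, and $\m^t\subseteq\overline{\m^aJ^d}$ because $t\geq a+d(e-1)$. The same holds for $R'$.

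The Milnor algebras of $f$ and $f+w$ both have as a basis the monomials dividing $w$. The class of $f$ is zero in the first. The class of $f+w$ is nonzero in the second, since
$$e(f+w)-\sum_iX_i\,\partial_i(f+w)=(e-t)w .$$
So $R/J$ and $R'/J'$ have different lengths, and $R\not\cong R'$. The argument also works in characteristic $p$ whenever $p\nmid e(e-t)$.

Here $\ell=e-1$ and $t=(d+1)(\ell-1)$, so the order of magnitude $d\ell$ in Corollary~\ref{cor:isolated} is correct. Moreover $w\in\overline{J^d}\setminus J$ in $R$, so the inclusion $\overline{J^{d+k}}\subseteq J^k$ is sharp for $k=1$.
\end{example}

\begin{remark}
In characteristic zero the least exponent that works in the last statement of Theorem~\ref{thm:main} is thus $d+1$ or $d+2$. We do not know which. Nor do we know whether the dependence on $d$ persists when one uses $\m J^N$ instead of its integral closure; for complete intersections it does not. For $d=1$ our results cover curves with any number of branches, but they do not recover the constant $2\delta+1$ of~\cite{HS}.
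\end{remark}

\end{document}
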